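\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,cite,url}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent{\bf Proof: }}{~$\Box$\medbreak}
\def\dg{^\circ}

\begin{document}

\title{Optimal Angle Ranges for Quadrilateral Meshing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the angle ranges for which polygonal domains, with or without
holes, have quadrilateral meshes of linear size. We show that
(1) every $n$-vertex domain has a mesh of $O(n)$ quadrilaterals with new
angles in $[\alpha,\beta]$ if $\alpha\le72\dg$ and
$\beta\ge\max(120\dg,2\alpha)$, and no other range serves all domains;
(2) if a range contains $[72\dg,120\dg]$, every domain that can be meshed
within it needs only $O(n)$ elements, while for any other range some need
$\Omega(n^2)$; and
(3) for every range, whether a given domain can be meshed is a purely
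combinatorial question, which for simple polygons is settled by a count.
The linear-size meshes are found by circle packing in $O(n\log n)$ time.
\end{abstract}

\section{Introduction}

We study how close to right angles the angles of a quadrilateral mesh can be
kept, when the number of elements must be linear in the number of input
vertices. The input is a polygonal domain $P$, bounded by disjoint simple
polygons with $n$ corners in all. A {\em mesh} divides $P$ edge to edge into
convex quadrilaterals, and may use Steiner points. Throughout,
$0\le\alpha<90\dg<\beta<180\dg$, and an {\em $[\alpha,\beta]$-mesh} is one with
all its angles in that range. Since no mesh can repair a sharp corner, we also
say that a mesh has {\em new angles} in $[\alpha,\beta]$ if its only angles
outside the range are undivided angles of $P$ smaller than $\alpha$.

Bern and Eppstein~\cite{BE} meshed every domain, in $O(n\log n)$ time, with
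$O(n)$ quadrilaterals having no angle above $120\dg$. They showed that $120\dg$
cannot be lowered, and asked whether small angles can be avoided as well.
Bishop~\cite{B10} achieved new angles in $[60\dg,120\dg]$ for simple polygons,
with linear size and linear time. He later obtained the same range for planar
straight line graphs~\cite{B16}; this covers domains with holes, but with
$O(n^2)$ elements. No subinterval of $[60\dg,120\dg]$ works for all polygons.
However, this leaves open how large the smallest angle can be made, how the two
bounds trade against each other, what is possible for a particular domain, and
whether holes can be handled in linear size.

We answer these questions. First, in Section~\ref{sec:main}, we construct
linear-size meshes of all domains with new angles in $[\alpha,2\alpha]$, for
every $\alpha$ from $60\dg$ to $72\dg$. These are exactly the minimal ranges
that serve all domains, so the optimal bound on the smallest new angle is
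$72\dg$. The same construction achieves $[72\dg,120\dg]$ unless $P$ has an angle
below $24\dg$ or strictly between $120\dg$ and $144\dg$. Second, in
Section~\ref{sec:narrow}, we show that $[72\dg,120\dg]$ is the threshold for
linear size: any range not containing it can force quadratically many elements.
Finally, in the same section, we characterize for every range the domains that
have an $[\alpha,\beta]$-mesh. For simple polygons this is a quadrilateral
counterpart of Bishop's theorem on optimal triangulations~\cite{B23}.

Like Bern and Eppstein, we start from the circle packing of Bern, Mitchell, and
Ruppert~\cite{BMR}. From Bishop we take the use of right-angled pentagons
carried by conformal maps~\cite{B10}, and the idea of a {\em sink}, a region
that absorbs the mesh lines entering it~\cite{B16}. His constructions use
angles down to $60\dg$, so ours must be built differently. Conformal transfer
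from a flat model with prescribed corners was used for triangles by
Gerver~\cite{Ger} and Bishop~\cite{B23}, and flat cone metrics are a standard
tool in quadrilateral meshing~\cite{Chen}. To realize a prescribed mesh
combinatorics we also borrow the lamination step of convex
integration~\cite{MS}.

\section{Circle Packing}

We begin with the packing. A {\em gap} is a Jordan region with three or four
sides, each an arc of a packed circle or a piece of an edge of $P$, in which
consecutive sides meet at a {\em cusp}, a corner of angle zero. Running times
refer to a real RAM with the elementary functions.

\begin{lemma}[Bern et al.~\cite{BMR}, Eppstein~\cite{Epp}]\label{pack}
(a) In $O(n\log n)$ time, $P$ can be packed with $O(n)$ disks so that each
vertex lies in a corner region, bounded by pieces of its two edges and one or
two arcs, and the other $O(n)$ uncovered regions are gaps.
(b) A simply connected region bounded by $m$ arcs and segments that meet in
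cusps can be reduced to gaps by adding $O(m)$ disks, in $O(m\log m)$ time.
\end{lemma}

Our algorithm has the following steps.
\begin{enumerate}
\item {\em Pack} $P$ by Lemma~\ref{pack}(a).
\item {\em Protect} each vertex. Trisect its angle and inscribe equal disks in
the three wedges, small enough to miss the disks of step 1. Add the sector
centered at the vertex and tangent to all three. Between the sector and the
disks lie two three-sided gaps and, along the edges, two {\em half-gaps}; a
half-gap and its mirror image in the edge form a three-sided gap. Reduce the
rest of the corner region to gaps by Lemma~\ref{pack}(b).
\item {\em Mesh} each gap and half-gap, after cutting off its cusps.
\item {\em Bridge} each point of tangency with long thin quadrilaterals.
\item {\em Fill} each disk and sector.
\end{enumerate}

We use two elementary facts. Suppose that $P$ is divided into topological
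quadrilaterals and redrawn with straight edges, so that every cell becomes
convex and keeps its orientation, and the boundary edges still trace
$\partial P$ once. The number of cells covering a generic point is then the
winding number of $\partial P$ about it, so the drawing is a mesh. It therefore
suffices to check edge directions one cell at a time.

Also, we may {\em split} a quadrilateral by segments that divide a pair of
opposite sides in equal ratios.

\begin{lemma}[Bishop~\cite{B16}]\label{split}
Splitting a quadrilateral with angles in $[72\dg,108\dg]$, in one or both
directions, gives quadrilaterals with angles in that range.
\end{lemma}

Indeed, each splitting segment is, as a vector, a convex combination of the two
sides that it does not meet.

\section{Patterns}

Let $R$ be a polygonal domain, or a Jordan region bounded by segments and
circular arcs meeting at right angles. A {\em pattern} divides $R$ edge to edge
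into finitely many topological quadrilaterals, with the corners of $R$ among its
vertices. The {\em valence} $k_v$ of a vertex $v$ is the number of cell corners
there. Let $\Theta_v$ be the angle of $R$ at $v$; this is $360\dg$ in the
interior and $180\dg$ along a side. We call $\Theta_v/k_v$ the {\em mean angle}
at $v$, and call $v$ {\em special} if its mean angle is not $90\dg$. When $R$
has curved sides we allow no special vertices on the boundary.

In this section we refine any pattern to one whose angles are controlled by its
mean angles. We first treat the neighborhood of a special vertex.

\begin{lemma}\label{wedge}
Let $0<p<2$, $p\ne1$, and let $\delta>0$ be sufficiently small. The grid formed
in the first quadrant by the lines $x,y\in\{0,1,1+\delta,1+2\delta,\dots\}$ has
a symmetric straight-line drawing in the wedge $0\le\arg z\le p\cdot90\dg$, with
the axes going to the sides of the wedge, such that all but finitely many
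vertices $z$ are drawn at $z^p$, and every angle except the one at the origin is
within $d=|p-1|\cdot30\dg$ of $90\dg$.
\end{lemma}

\begin{proof}
Draw each vertex with $x,y\ge1$ at $z^p$. On a cell with four such vertices,
the argument $(p-1)\arg z$ of the derivative varies by $O(\delta)$, so the
angles are $90\dg+O(\delta)$. By symmetry it remains to place the vertices of
the $x$-axis.

For $x\ge1$ let $\tau=\arg(x+i)\le45\dg$, and let $u(x)$ be the real point from
which $(x+i)^p$ is seen in direction $90\dg+\frac23(p-1)\tau$. Then
$$u(x)=(\sin\tau)^{-p}\,\frac{\cos((p+2)\tau/3)}{\cos(2(p-1)\tau/3)}.$$
Both factors decrease with $\tau$, since $2|p-1|<p+2$, so $u$ increases with
$x$. Also $u(x)=x^p(1+O(x^{-2}))$, so $u(X)<(X+\delta)^p$ for any large enough
grid value $X$. Draw the vertex $x$ at $u(x)$ if $1\le x\le X$, and at $x^p$
otherwise. These points are in the correct order.

The cell at the origin has one angle $p\cdot90\dg$ and three angles
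$90\dg-(p-1)30\dg$. In the other cells of the first row, up to $X$, the bottom
edge has direction $0$ and the top edge has direction $(p-1)\tau+O(\delta)$.
Hence the bottom angles are within $\frac23|p-1|\tau\le d$ of $90\dg$, and the
top angles are within $d/2+O(\delta)$. Beyond $X$ all angles in this row are
$90\dg+O(1/X)$.
\end{proof}

Making each cell of a pattern a unit square gives a flat surface $S$ with cone
points, which is also a bordered Riemann surface. Away from the vertices it has
local coordinates $x,y$, defined up to translations and quarter turns. In
general $S$ is not conformally equivalent to $R$, but we need less than that.

\begin{lemma}\label{map}
For every $\epsilon>0$ there is an orientation-preserving homeomorphism
$f\colon S\to R$ that takes each corner to itself, is a diffeomorphism away from
the vertices, is conformal near $\partial S$ and near the vertices, and has
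partial derivatives $f_x,f_y$ within $\epsilon$ of perpendicular.
\end{lemma}

\begin{proof}
View $R$ also as a bordered Riemann surface. Choose analytic diffeomorphisms
between corresponding boundary curves of $S$ and $R$, matching the corners.
They extend conformally to collars. Extend them further to a diffeomorphism $g$
of Riemann surfaces that is also conformal near the interior vertices. Then $g$
is conformal outside a compact set $E$ that avoids the boundary and the
vertices.

We first correct $g$ on most of $E$. Let $M$ be a value of $Dg$ whose columns
are not perpendicular. Put $m=(1,\pm1)^T$ and $a=(1,\mp1)^T$. The matrix
$M(1+s\,am^T)$ has the same determinant as $M$, and the inner product of its
columns is a quadratic in $s$ with leading coefficient $\pm|Ma|^2$. Choose the
sign opposite to that of the constant term. There are then roots $s_-<0<s_+$,
bounded uniformly over $E$. Let $\omega$ be a smooth periodic function whose
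derivative lies in $[s_-,s_+]$, and equals $s_-$ or $s_+$ on all but a small
fraction of each period. On a small square where $Dg$ is close to $M$,
precompose $g$ with
$$z\mapsto z+\lambda\,\chi(z)\,\omega(m^Tz/\lambda)\,a,$$
where $\chi$ is a smooth cutoff, equal to $1$ on most of the square and $0$ near
its boundary. The derivative of this map is $1+\chi\omega'am^T+O(\lambda)$, with
determinant $1+O(\lambda)$, so for small $\lambda$ it is a diffeomorphism of the
square. Do this on ever smaller disjoint squares covering ever more of $E$. We
obtain maps $g_j$ that equal $g$ outside a fixed, slightly larger compact set
$E'$, are uniformly bi-Lipschitz on $E'$, and have partial derivatives whose
angle tends to $90\dg$ in measure.

Now give $S$ the metric $|\partial_xg_j|^2dx^2+|\partial_yg_j|^2dy^2$ and push
it forward by $g_j$. Its Beltrami coefficient $\mu_j$ is smooth, is supported in
$g(E')$, is bounded in modulus by a constant less than $1$, and tends to $0$ in
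measure. Under these conditions the principal solutions $w_j$ of
$\bar\partial w=\mu_j\,\partial w$ are diffeomorphisms of the plane and tend
locally uniformly to the identity~\cite[Chapter~5]{AIM}. The map $w_j\circ g_j$
is conformal for the new metric, so its partial derivatives are exactly
perpendicular.

It remains to restore the boundary. Let $\chi_0$ be a smooth cutoff equal to $1$
near $\partial R$, with compact support avoiding $g(E')$ and the images of the
interior vertices. The $w_j$ are holomorphic near this support, so
$u_j(z)=z+\chi_0(z)(w_j(z)-z)$ tends to the identity in $C^1$. For large $j$,
the diffeomorphism $u_j^{-1}\circ w_j$ fixes a neighborhood of $\partial R$, and
$f=u_j^{-1}\circ w_j\circ g_j$ has the required properties.
\end{proof}

\begin{lemma}\label{draw}
Let $0<t<90\dg$, and suppose that every mean angle of a pattern is less than
$180\dg$ and within $3t$ of $90\dg$. Then there is a sequence of straight-line
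drawings of refinements of the pattern, with cell diameters tending to zero and
boundary vertices in order on $\partial R$, in which the angles at each special
vertex are equal and all other angles are within $t$ of $90\dg$. The cells at a
special vertex, together with the cells touching them, have the same shape
throughout the sequence.
\end{lemma}

\begin{proof}
Take $f$ from Lemma~\ref{map} with $\epsilon=t/2$. At a vertex $v$, let
$p\cdot90\dg$ be the mean angle and let $\zeta$ be the flat coordinate, with
$0\le\arg\zeta\le k_v\cdot90\dg$. By conformality, and Schwarz reflection if $v$
is on the boundary, there is a $c\ne0$ with
$$f(\zeta)=f(v)+c\,\zeta^p(1+o(1)),\qquad f'(\zeta)=cp\,\zeta^{p-1}(1+o(1)).$$
Fix $\delta$ small enough for Lemma~\ref{wedge} at every special vertex, then a
large constant $Y$, and let $h\to0$, keeping $1/\delta$ and $1/h$ integers.
Divide each square of $S$ by the lines $x,y\in\{h,h+\delta h,\dots,1-h\}$.
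Within distance $Yh$ of a special vertex, draw the grid in each incident square
as in Lemma~\ref{wedge}, scaled and rotated to match $f(v)+c\zeta^p$. By
symmetry, neighboring squares agree along their common side. Draw every other
grid vertex at its image under $f$.

Cells drawn entirely by Lemma~\ref{wedge} are as required, since $d\le t$. A
cell with vertices of both kinds converges, after rescaling, to a cell drawn by
$z^p$ with $|z|$ about $Y$, and so has angles $90\dg+O(1/Y)+o(1)$. The same
bound holds for the other cells in a fixed neighborhood of a special vertex,
because $\arg f'$ varies over each of them by $O(1/Y)+o(1)$. Outside these
neighborhoods $Df$ is uniformly continuous with bounded inverse, and the angles
are within $\epsilon+o(1)$ of $90\dg$.
\end{proof}

\section{Gaps}

We now carry out steps 3 and 4. Each side of a gap bounds a disk, which for a
straight side we take to be the half-plane on its far side. Consecutive disks
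are externally tangent, and none has $\infty$ in its interior. For each cusp
there are {\em strip coordinates}, given by a M\"obius transformation, in which
its two disks are $y\ge1$ and $y\le0$ and the cusp is the right end of the strip
between them. We call the image of $\infty$ the {\em pole}. It lies in the
closed strip, outside the closure of the gap. A {\em cut} is a vertical segment
across the strip, at least $100$ units to the right of the pole, such that the
part of the strip beyond it belongs to the gap.

\begin{lemma}\label{gap}
There is a constant $K$ with the following property. In $O(1)$ time, any gap or
half-gap can be truncated by a cut at each cusp and then replaced by a patch of
$O(1)$ quadrilaterals with angles in $[72\dg,108\dg]$. Each cut is replaced by
$K$ edges, lying on chords of it. The edges replacing a side lie on chords of
that side, each spanning at most $3\dg$ of arc.
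\end{lemma}

\begin{proof}
A right-angled pentagon has a pattern of five cells around one vertex of valence
five, and a right-angled hexagon has a pattern made of two of these.
Lemma~\ref{draw}, with $t=6\dg$, gives drawings with angles of $72\dg$ at the
special vertices and in $[84\dg,96\dg]$ elsewhere. We call these
{\em templates}.

Let $F$ be a M\"obius transformation whose pole $z_0$ is at least some fixed
distance from the region. The quotient $(F(z)-F(z'))/(z-z')$ is a constant
multiple of $1/((z-z_0)(z'-z_0))$. So applying $F$ to the vertices of a template
changes its angles by $o(1)$ as the template is refined, uniformly in $F$. To
restore the angles at a special vertex, we map the vertices of its five cells by
the linear approximation to $F$ there. By the last statement of
Lemma~\ref{draw}, this also changes the other angles by $o(1)$. Thus one
sufficiently fine template yields angles in $[72\dg,100\dg]$, and side chords
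spanning at most $3\dg$, for all such $F$.

{\em Three-sided gaps.} In strip coordinates we may take the third disk to be
$|z-i/2|\le1/2$. Cut at $x=101$, and cut the other cusps symmetrically. This
leaves a fixed right-angled hexagon. The pole lies in the closure of the other
region between the three disks, which has positive distance from the hexagon.
Hence a single template serves all three-sided gaps. Likewise a template for
half of the hexagon, which is a pentagon, serves all half-gaps.

{\em Four-sided gaps.} Let the gap $G$ have disks $A,B,C,D$ in cyclic order,
with $A=\{y\ge1\}$ and $B=\{y\le0\}$. Say $D$ touches $A$ at $(a,1)$ and has
diameter $\rho^2$, and $C$ touches $B$ at $(b,0)$ and has diameter $\sigma^2$.
Tangency of $C$ and $D$ means that
$$(a-b)^2+1=\rho^2+\sigma^2 .$$
So the circle $U$ with center $(a,1)$ and radius $\rho$ is orthogonal to the
circle $V$ with center $(b,0)$ and radius $\sigma$. Inversion in $U$ swaps $B$
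and $D$, and inversion in $V$ swaps $A$ and $C$. The two commute, and each
preserves the other two disks. They permute the sides of $G$, since a side is
determined by its ends and its direction at a cusp, and so they preserve $G$.

The gap avoids all four disks. This is clear for packed disks. If just one side
is straight, its half-plane is the mirror image of a packed disk. If two sides
are straight, they are opposite, and $\partial G$ lies in the convex region
between their half-planes.

Thus $U$ and $V$ divide $G$ into four symmetric quarters, and the quarter at the
chosen cusp lies in the strip. It is bounded by two horizontal rays and by arcs
of $U$ and $V$. Its three finite corners are right angles, so the two arcs
together span $90\dg$. Let them meet at height $H$. Reflecting the strip if
necessary, we may assume $H\ge1/2$, and hence $\sigma\ge1/2$. For $0<s\le H$ let
$U_s$ be the arc that leaves $V$ perpendicularly at height $s$ and meets $y=1$
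perpendicularly. These arcs belong to one pencil and are disjoint crosscuts of
the quarter, with $U_H\subset U$.

Call the part of the quarter to the right of $U_{1/2}$ the {\em core}. Up to
translation it depends only on $\sigma$, and it varies continuously over the
compact interval $1/2\le\sigma\le\infty$, where $\sigma=\infty$ means that $V$
is vertical. Its two arcs extend at most $1/2$ to the right of their common
corner. So we may cut $101$ units to the right of that corner, leaving a
right-angled pentagon $\Pi_\sigma$.

A M\"obius transformation takes $V$ and the line $y=1$ to two lines or two
concentric circles. Cartesian or logarithmic polar coordinates then give a
conformal map $\Gamma$ (possibly reversing orientation) from a rectangle
$[-c,T]\times[0,1]$ onto the region between $U_{1/4}$ and $U_H$. It takes the
bottom side into $V$, the segment $x=0$ to $U_{1/2}$, and all axis-parallel
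segments to circular arcs. The number $c$ is a continuous positive function of
$\sigma$, so $c\ge r$ for an absolute constant $r\in(0,1]$. By reflection in $U$
and $V$, the map $\Gamma$ extends to an embedding of $[-c,2T+c]\times[-1,1]$ in
$\overline G$. Call the image of $[0,2T]\times[-1,1]$ the {\em channel}. The gap
consists of the channel and four copies of the core.

{\em The cores.} The set $\overline G$ contains the core, the reflection
$\Gamma([0,c]\times[0,1])$ of $\Gamma([-c,0]\times[0,1])$ in $U_{1/2}$, and the
reflections of both in $V$. These pieces depend only on $\sigma$ and vary
continuously, and with $A$ and $B$ they cover a neighborhood of $\Pi_\sigma$. By
compactness, the distance from the pole to $\Pi_\sigma$ exceeds an absolute
constant. The same argument applies to each quarter. A template for
$\Pi_\sigma$ also serves for nearby values of $\sigma$, after its boundary
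vertices are moved slightly onto the new boundary. So finitely many templates
cover all $\sigma$. We use mirror images of one template in the four cores.

{\em The channel.} Let $\Phi$ be $\Gamma$ followed by the map back to the plane
of $P$. It extends by reflection into the disks $A$ and $C$, where it remains
finite. Hence it is univalent and has no pole on the disk of radius $r$ about
any point of $[0,2T]\times[-1,1]$, and Bieberbach's inequality gives
$|\Phi''/\Phi'|\le4/r$ at such points.

Draw the horizontal lines of the rectangle through the template vertices on its
two ends, which match by symmetry. If the templates were chosen fine enough, the
image of any vertical segment between consecutive lines turns by at most $3\dg$.
There are $O(1)$ horizontal lines, and the image of each is a circular arc,
which turns by less than $360\dg$ however large $T$ is. So $O(1)$ vertical lines
divide all of them into pieces turning by at most $3\dg$. Straightening this
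orthogonal grid gives angles within $6\dg$ of $90\dg$.

{\em Equal counts.} Split every cell into four by Lemma~\ref{split}, so that
each cut has an even number of edges. Each side of the gap is lined by a row of
cells, and splitting this row lengthwise adds any desired number of edges at
both of its ends. Let $K$ be a large even constant. In a four-sided gap all four
cuts have equal counts, and we use the rows along $A$ and $C$. In a half-gap,
the rows along the sector and along the edge of $P$ adjust the two cuts
separately. In a three-sided gap with counts $K_1,K_2,K_3$, we add
$(K-K_1-K_2+K_3)/2$ rows between the first two cuts, and symmetrically for the
other pairs.
\end{proof}

The patches on the two sides of a point of tangency now have equally many
vertices on their cuts. The positions of these vertices do not have to match.

\begin{lemma}\label{bridge}
Joining corresponding vertices of the two cuts at a point of tangency gives $K$
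quadrilaterals with angles within $2\dg$ of $90\dg$. The two outermost joining
segments are chords spanning at most $3\dg$.
\end{lemma}

\begin{proof}
Put the point of tangency at $0$, with the real axis as common tangent. On the
positive side, the map from strip coordinates is a positive multiple of
$1/(z-z_0)$, where $z_0$ is the pole, and $|\arg(z-z_0)|<0.6\dg$ on the cut. So
the cut lies within $0.6\dg$ of the positive axis as seen from $0$, its chords
are within $1.2\dg$ of vertical, and at its ends the two circles are within
$1.2\dg$ of horizontal. The same holds on the negative side. Every joining
segment is therefore within $0.6\dg$ of horizontal, and both claims follow.
\end{proof}

\section{Sinks}

For step 5 we must fill each disk and sector without adding vertices along its
arc. We work outward from the center, in a wedge of angle $\theta\le360\dg$ with
apex $0$, whose two sides we call {\em walls}. A {\em chain} is a polygonal path
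from wall to wall, inscribed in a circle about $0$. Its {\em steps} are the
angles that its edges subtend. One chain {\em leads to} another with $M$ steps
if, after the second is suitably enlarged, the region between them has a
$[72\dg,120\dg]$-mesh of $O(M)$ elements that adds no vertex to either chain and
has vertices at the same radii on both walls.

In the constructions below that are symmetric about the positive $x$-axis, we
describe the upper half and write $\bar q$ for the mirror image of $q$.
Directions are measured from the axis.

\begin{lemma}\label{rings}
(a) Any chain with $M$ steps, each at most $30\dg$, leads to any other such
chain.
(b) A chain with $M$ equal steps $\psi\le36\dg$ leads, for each integer
$0\le m\le M/2$, to a chain with $M+2m$ steps. These are all at most $30\dg$ if
$\psi\le30\dg$ or $m=M/2$.
\end{lemma}

\begin{proof}
For (a), interpolate the polar angles of the vertices linearly in $360$ stages,
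doubling the radius at each stage, and join corresponding vertices. Each joining
edge is within $2\dg$ of radial at both ends, and each chain edge is within
$15\dg$ of tangential. So all angles are within $17\dg$ of $90\dg$.

For (b), we draw the familiar transition from two edges to four with suitable
angles. Take the wedge $|\arg z|\le\psi$, with chain vertices $e=(1,0)$,
$e'=(\cos\psi,\sin\psi)$, and $\bar e'$. Let $o=(2,0)$ and $\ell=2\tan\psi$. Go
distance $\ell$ from $o$ in direction $36\dg$ to $q$, and then distance $\ell$
in direction $15\dg$ to $q'$. The rays in direction $108\dg$ from $o$ and $q$
meet the wall at $a$ and $b$. The ray in direction $-60\dg$ from $q$ meets the
axis at $u$. The circle about $0$ through $q'$ meets the axis at $u'$ and the
wall at $b'$. To three decimals $q'=(2+1.775\ell,\,0.847\ell)$ and
$|u|=2+1.148\ell$, while
$$1<|a|=\frac{2\cos18\dg}{\cos(\psi-18\dg)}
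 <|b|=\frac{(2+\ell)\cos18\dg}{\cos(\psi-18\dg)}\le2+\ell .$$
So $q$ and $q'$ are inside the wedge, and the points $e,o,u,u'$ and $e',a,b,b'$
occur in these orders. The angle $\xi=\arg q'$ is less than both $\psi$ and
$26\dg$, and it exceeds $6\dg$ if $\psi\ge30\dg$. Thus the new steps $\xi$ and
$\psi-\xi$ are at most $30\dg$. The cells have the following angles in degrees,
all in $[72,120]$.
$$\begin{array}{c|cccc}
e\,o\,a\,e' & 90+\psi/2 & 72 & 108-\psi & 90+\psi/2\\
o\,\bar q\,u\,q & 72 & 84 & 120 & 84\\
o\,q\,b\,a & 72 & 108 & 108-\psi & 72+\psi\\
u\,u'q'q & 120 & 90-\xi/2 & 75+\xi/2 & 75\\
q\,q'b'b & 93 & 105-(\psi+\xi)/2 & 90-(\psi-\xi)/2 & 72+\psi
\end{array}$$
Apply this to $m$ disjoint pairs of consecutive steps. Over each other step
place three trapezoids, with vertices at radii $1,|a|,|b|,|b'|$ and angles
$90\dg\pm\psi/2$.
\end{proof}

\begin{lemma}\label{tip}
Let $\alpha\le72\dg$ and $0<\phi\le144\dg$. In a wedge of angle $\phi$, the
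region inside some chain of two or four equal steps, each at most $36\dg$, has a
symmetric mesh of at most eight elements that leaves $\phi$ undivided and adds
no vertex to the chain. Its other angles lie in $[72\dg,120\dg]$ if
$\phi\ge24\dg$, and always lie in $[\alpha,\gamma]$, where
$\gamma=\max(120\dg,2\alpha-\phi)$.
\end{lemma}

\begin{proof}
Suppose $\phi\le72\dg$. Place in the wedge a kite with angle $\phi$ at $0$,
opposite angle $\gamma$, and side angles $180\dg-(\phi+\gamma)/2$. Join its three
outer vertices radially to a circle enclosing it. The two new cells have angles
$(\phi+\gamma)/2$, $180\dg-\gamma/2$, and twice $90\dg-\phi/4$. The bounds follow
from $(\phi+\gamma)/2=\max(60\dg+\phi/2,\alpha)$ and
$120\dg\le\gamma\le144\dg$, with $\gamma=120\dg$ when $\phi\ge24\dg$.

Suppose $\phi>72\dg$, and take the wedge $|\arg z|\le\phi/2$. Let $o=(1,0)$, and
let $q$ be the point with argument $\phi/4$ on the ray from $o$ in direction
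$48\dg$. The rays in direction $120\dg+\phi/6$ from $o$ and $q$ meet the wall at
$a$ and $b$. The ray in direction $-60\dg$ from $q$ meets the axis at $u$.
Project $u,q,b$ radially to points $u',q',b'$ on a circle enclosing them. Again
all angles other than $\phi$ lie in $[72,120]$:
$$\begin{array}{c|cccc}
0\,\bar a\,o\,a & \phi & 120-\phi/3 & 120-\phi/3 & 120-\phi/3\\
o\,\bar q\,u\,q & 96 & 72 & 120 & 72\\
o\,q\,b\,a & 72+\phi/6 & 108-\phi/6 & 120-\phi/3 & 60+\phi/3\\
u\,u'q'q & 120 & 90-\phi/8 & 90-\phi/8 & 60+\phi/4\\
q\,q'b'b & 120-\phi/12 & 90-\phi/8 & 90-\phi/8 & 60+\phi/3
\end{array}$$
The outer chain has four steps of $\phi/4$.
\end{proof}

For $\alpha\le72\dg$ and $\beta\ge120\dg$, call an angle {\em bad} if it lies in
$(0,2\alpha-\beta)$ or in $(\beta,2\alpha)$. There are no bad angles when
$\beta\ge2\alpha$.

\begin{lemma}\label{sink}
Let $\alpha\le72\dg$ and $\beta\ge120\dg$. Take a disk, or a sector whose angle
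$\theta$ is not bad. Replace its arc by chords spanning at most $3\dg$,
subdivided into an even number $M\ge24$ of edges in all. In $O(M)$ time the
resulting polygon can be meshed with $O(M)$ quadrilaterals having new angles in
$[\alpha,\beta]$, without subdividing these edges.
\end{lemma}

\begin{proof}
Divide the center angle into $k$ equal wedges, of angle $\phi$. For a disk take
$k=5$, and regard a ray through a boundary vertex as both walls. For a sector
take $k=1$ if $\theta<2\alpha$, and $k=\lceil\theta/120\dg\rceil$ otherwise.
Since $\theta$ is not bad, we have $\phi\le\min(\beta,144\dg)$ and
$\gamma\le\beta$; also $\phi\ge\alpha$ unless $k=1$. Apply Lemma~\ref{tip} in
each wedge. This gives a chain with an even number of equal steps, at most
twelve, each at most $36\dg$.

Double the number of steps by Lemma~\ref{rings}(b). Then alternately equalize
the steps by Lemma~\ref{rings}(a) and double their number, the last time only in
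part, until there are $M$ steps. Use Lemma~\ref{rings}(a) once more to give the
chain the polar angles of the prescribed vertices. The numbers of steps grow
geometrically, so there are $O(M)$ elements. Finally, scale this mesh to half
the radius of the disk or sector, and join its outer vertices radially to the
prescribed ones. These last cells have angles within $2\dg$ of $90\dg$.
\end{proof}

\section{No Small Angles}
\label{sec:main}

We can now identify the ranges that serve all domains. The four angles of an
element average $90\dg$, so every mesh satisfies
\begin{equation}\label{count}
\sum_v\,(k_v\cdot90\dg-\Theta_v)=0 .
\end{equation}
Of the three obstructions below, the second is due to Bern and
Eppstein~\cite{BE}, and the third was noted by Bishop~\cite{B10} for
$\beta=120\dg$.

\begin{theorem}\label{lower}
If $\alpha>72\dg$, $\beta<120\dg$, or $\beta<2\alpha$, then some convex polygon
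has no mesh with new angles in $[\alpha,\beta]$.
\end{theorem}

\begin{proof}
If $\alpha>72\dg$, take a regular pentagon. Valences are at most four in the
interior, at most two along the sides, and one at the corners, so the sum in
(\ref{count}) is negative. If $\beta<120\dg$, take a regular hexagon. Valences
are at least four in the interior and at least two on the boundary, so the sum
is positive. If $\beta<2\alpha$, a corner with angle in $(\beta,2\alpha)$ can be
neither kept nor divided.
\end{proof}

Circle packing achieves every remaining range, with linear size.

\begin{theorem}\label{main}
Let $\alpha\le72\dg$ and $\beta\ge120\dg$. Any $n$-vertex polygonal domain
without bad angles has a mesh of $O(n)$ quadrilaterals with new angles in
$[\alpha,\beta]$, which can be found in $O(n\log n)$ time. If also
$\beta\ge2\alpha$, this applies to every domain. The constants are absolute.
\end{theorem}

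\begin{proof}
Steps 1 and 2 take $O(n\log n)$ time and produce $O(n)$ disks, sectors, gaps,
and half-gaps. Replace each gap and half-gap by its patch from Lemma~\ref{gap}.
Each point of tangency, including those on $\partial P$, has a cut on either
side; bridge it by Lemma~\ref{bridge}. We now have $O(n)$ quadrilaterals with
angles in $[72\dg,108\dg]$, fitting edge to edge. Split each into a
$24\times24$ array by Lemma~\ref{split}.

What remains of each disk or sector is a polygon as in Lemma~\ref{sink}, with
$M$ a positive multiple of $24$, and the values of $M$ sum to $O(n)$. Fill these
polygons by that lemma. This adds boundary vertices only along the walls of
sectors, which lie in $\partial P$, so the pieces form a mesh of $P$. Steps 3
to 5 take $O(n)$ time.
\end{proof}

In particular, every domain has a linear-size mesh with new angles in
$[72\dg,144\dg]$, and another with new angles in $[60\dg,120\dg]$. In all of
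these meshes, angles outside $[72\dg,120\dg]$ occur only at the vertices of $P$
and in three elements at each corner sharper than $24\dg$.

\section{Narrower Ranges}
\label{sec:narrow}

We turn to $[\alpha,\beta]$-meshes of a given domain, with no exemption for
sharp corners. Such a mesh can exist only if each angle of $P$ is in
$[\alpha,\beta]$ or is at least $2\alpha$. When the range contains
$[72\dg,120\dg]$, none of these angles is bad. So by Theorem~\ref{main} the
condition is also sufficient, and {\em a domain with any $[\alpha,\beta]$-mesh
has one of size $O(n)$}. This fails for every other range.

\begin{theorem}
Suppose $\alpha>72\dg$ or $\beta<120\dg$. The staircase polygon formed by
columns of heights $1,2,\dots,m$, which has $2m+2$ vertices, has an
$[\alpha,\beta]$-mesh, but none with fewer than $m(m+1)/2$ elements.
\end{theorem}

\begin{proof}
The unit squares form one such mesh. In any other, each $\Theta_v$ is $90\dg$,
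$180\dg$, $270\dg$, or $360\dg$. If $\alpha>72\dg$ no term of (\ref{count}) is
positive, and if $\beta<120\dg$ none is negative. Hence all terms vanish. Making
each element a unit square therefore gives a flat disk, which maps to the plane
by a local isometry. Its boundary makes the same turns as the staircase and has
sides of positive integer length. The number of squares is the area enclosed by
this path, which is at least $m(m+1)/2$.
\end{proof}

If size is disregarded, we can still say exactly when a mesh exists. Since the
angles of a quadrilateral sum to $360\dg$, every angle of an
$[\alpha,\beta]$-mesh lies in
$$I=[\,\max(\alpha,360\dg-3\beta),\ \min(\beta,360\dg-3\alpha)\,].$$
This turns out to be the only geometric constraint.

\begin{theorem}\label{pattern}
A polygonal domain has an $[\alpha,\beta]$-mesh if and only if it has a pattern
with all mean angles in $I$. In particular, the answer depends only on the
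cyclic sequences of angles around its boundary components.
\end{theorem}

\begin{proof}
An $[\alpha,\beta]$-mesh is such a pattern. Conversely, let
$t=\min(90\dg-\alpha,\beta-90\dg)$. Every angle in $I$ is within $3t$ of
$90\dg$, so Lemma~\ref{draw} applies. In the resulting mesh each angle is either
a mean angle of the pattern or within $t$ of $90\dg$.
\end{proof}

\begin{theorem}\label{simple}
A simple polygon with angles $\theta_1,\dots,\theta_n$ has an
$[\alpha,\beta]$-mesh if and only if there are positive integers $k_j$ with
$\theta_j/k_j\in I$ for which $\kappa=2n-4-\sum k_j$ satisfies one of the
following:
(a) $\kappa=0$;
(b) $\kappa>0$, $\alpha\le72\dg$, and $\beta\ge96\dg$;
(c) $\kappa<0$, $\alpha\le80\dg$, and $\beta\ge120\dg$.
\end{theorem}

\begin{proof}
The bounds in (b) and (c) say that $72\dg\in I$ and $120\dg\in I$ respectively.
Given a mesh, let $k_j$ be the valences of the corners. Since
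$\sum\theta_j=(2n-4)\,90\dg$, the Steiner points contribute $\kappa\cdot90\dg$
to (\ref{count}). So one of them has mean angle at most $72\dg$ if $\kappa>0$,
and at least $120\dg$ if $\kappa<0$. The interval $I$ contains this mean angle
and also $90\dg$, which proves necessity.

For sufficiency, by Theorem~\ref{pattern} we need only a pattern with corner
valences $k_j$ whose other special vertices are interior, of valence five if
$\kappa>0$ and three if $\kappa<0$, and absent if $\kappa=0$. Choose real points
$x_1<\dots<x_n$ and distinct points $a_1,\dots,a_{|\kappa|}$ in the upper
half-plane. Give the half-plane the Schwarz--Christoffel metric $|dw|$, where
$$\frac{dw}{dz}=\prod_j(z-x_j)^{k_j/2-1}
\prod_l\bigl((z-a_l)(z-\bar a_l)\bigr)^{\pm1/4}$$
and the sign is that of $\kappa$. The exponents sum to $-2$, so $\infty$ is an
ordinary boundary point. This is a flat disk with angle $k_j\cdot90\dg$ at $x_j$
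and $360\dg\pm90\dg$ at $a_l$. The function $(dw/dz)^4$ is rational, and
positive on the real axis away from the $x_j$. So the branches of $w$ differ by
translations and quarter turns, and they take the boundary to axis-parallel
segments.

Triangulate the disk geodesically, with the $x_j$ and $a_l$ among the vertices,
and lay out each triangle by a branch of $w$. The three edge vectors of a
triangle sum to zero, the two copies of an interior edge differ by a given power
of $i$, and each boundary edge has a zero coordinate. These are homogeneous
linear equations with rational coefficients, so they have rational solutions
arbitrarily near the given one. Such a solution defines another flat disk. Its
vertex angles are unchanged, because they vary continuously and are multiples of
$90\dg$. Scale it so that all edge vectors are integral. The integer grids in
the triangles then match across edges and tile the disk by squares. A
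homeomorphism to the polygon, taking the $x_j$ to its corners, carries this
tiling to the required pattern.
\end{proof}

The admissible values of each $k_j$ form an interval of integers, so this
criterion can be tested in $O(n)$ time.

\section{Conclusions}

We have found all the angle ranges that can be guaranteed for quadrilateral
meshes of polygonal domains, and all those for which the existence of a mesh
implies one of linear size. Circle packing attains each of them.

Several questions remain. Do the ranges $[\alpha,2\alpha]$ extend to planar
straight line graphs with $O(n^2)$ elements, as they do for $\alpha=60\dg$? For
simple polygons, can our running time be reduced to Bishop's $O(n)$? Do $O(n^2)$
elements always suffice in Theorem~\ref{simple}? Is there an equally explicit
form of Theorem~\ref{pattern} for domains with holes?

Our constants are large, and the finite table of gap templates comes from a
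compactness argument rather than being listed. The bridges and sinks are
explicit, so small explicit templates would be the natural first step toward a
practical method.

\end{document}
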